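\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{prob}[thm]{Problem}

\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\CC{{\mathbb C}}
\newcommand\PP{{\mathbb P}}
\newcommand\Sph{{\mathbb S}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\simpp{\times_{\operatorname{stc}}}

\begin{document}

\title{Foldable Triangulations and Products of Binary Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A short proof is given of the product theorems of Joswig and Witte for foldable triangulations
  and real roots of Wronski systems. For a suitable lifting function the Wronski projection of a
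  product is the multiplication of binary forms, and the lower bound follows by counting real
  factorizations. No orientation of the product is needed. Two examples show where the original
  statement has to be corrected.
\end{abstract}

\maketitle

\section{Introduction}

Let $P\subset\RR^m$ be an $m$-dimensional lattice polytope. A triangulation of $P$ is
\emph{regular} if it is induced by the lower convex hull of a lifting function $\lambda$, and
\emph{dense} if its vertex set is $P\cap\ZZ^m$. It is \emph{foldable} if it comes with a coloring
$c$ of the vertices by $0,\dots,m$ such that each facet carries every color. A triangulation
$P^\lambda$ with all three properties is an \emph{rdf-triangulation}. Its facets fall into two
classes, with neighbors in different classes. The \emph{signature} $\sigma(P^\lambda)$ is the
absolute difference of the sizes of these classes, where only facets of odd normalized volume
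$\nu$ are counted.

Soprunova and Sottile~\cite{SS06} introduced the signature as a lower bound for the number of real
solutions of the \emph{Wronski systems} of $P^\lambda$. Their method asks that a double cover of a
real toric variety be orientable, and that a deformation of this variety miss the center of a
projection. Joswig and Witte~\cite{JW} call such triangulations \emph{nice}. Their main result, the
Algebraic Product Theorem~\cite[Theorem~5.10]{JW}, carries the bound over to the simplicial product
of two nice triangulations. We prove the following; the definitions are recalled below.

\begin{thm*}
  Let $P^\lambda$ and $Q^\mu$ be rdf-triangulations of full-dimensional lattice polytopes
  $P\subset\RR^m$ and $Q\subset\RR^n$, with color consecutive vertex orderings. For sufficiently
  small $\epsilon>0$ put
  \begin{equation}\label{eq:omega}
    \omega(v,w)\;=\;\lambda(v)+\mu(w)-2\epsilon\,c(v)\,c(w)\;.
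  \end{equation}
  Then the following holds, for every value $s\in(0,1]$ of the deformation parameter.
  \begin{enumerate}
  \item[(i)] The function $\omega$ induces the simplicial product $P^\lambda\simpp Q^\mu$, and this
    is an rdf-triangulation with signature $\sigma_{m,n}\,\sigma(P^\lambda)\,\sigma(Q^\mu)$.
  \item[(ii)] If both factors miss the center, then so does $(P\times Q)^\omega$.
  \item[(iii)] If all Wronski systems of the factors have at least $r_P$ and $r_Q$ real solutions,
    respectively, then all Wronski systems of $(P\times Q)^\omega$ have at least
    $\sigma_{m,n}\,r_P\,r_Q$.
  \end{enumerate}
\end{thm*}

Part~(i) is the Combinatorial Product Theorem~\cite[Theorem~4.5]{JW}. The proof of the Algebraic
Product Theorem in~\cite{JW} takes the signature bound for nice triangulations as an input
\cite[Theorem~5.1]{JW}. Given the same input, parts (ii) and~(iii) yield exactly its assertions on
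the center and on the real solutions, for all dimensions and all facet volumes.

In two respects the printed statement cannot be proved, because it is false. First, orientability
does not always pass to products. We say when it does, and (iii) holds regardless. Second, the input
itself, which is the case of the printed theorem where $Q$ is a point, fails for some
triangulations with facets of even volume. This is why (iii) is phrased for arbitrary bounds $r_P$
and~$r_Q$.

The original proof compares neighboring cells by a case analysis in the dual graph, treats the
center by an induction, and then applies the degree method to the product. Here one determinant
replaces the case analysis, and one identity of binary forms replaces the other two steps. Several
ingredients are known. Wronski systems on products of \emph{simplices} were identified with
factorization problems in~\cite[Section~7]{SS06}, and \cite[Remark~5.11]{JW} observes that the
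projection of a product factors through that of a product of simplices. Our contribution is to make
this the proof, by means of~\eqref{eq:omega} and a count of complex solutions. Orienting facets by
their colors is taken from~\cite[Section~3]{SS06}, and the signed shuffles are those of Eilenberg
and Mac~Lane~\cite{EM}. Bilinear heights for staircases occur in Block and Yu~\cite{BY}, and the
exchange argument we apply to them goes back to Monge; see Hoffman~\cite{Hoffman}.

We begin with the shuffles which describe a product of simplices. Section~\ref{sec:comb}
proves~(i), and Section~\ref{sec:alg} proves (ii) and~(iii). The counterexamples are in
Section~\ref{sec:examples}, on which the proofs do not depend.

\section{Products of Simplices}

A \emph{shuffle} is an $m$-element subset $I$ of $\{1,\dots,m+n\}$. It encodes the
\emph{staircase} from $(0,0)$ to $(m,n)$ whose $k$-th step is $(1,0)$ if $k\in I$ and $(0,1)$
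otherwise. An \emph{inversion} of $I$ is a pair $j<i$ with $j\notin I$ and $i\in I$, and $\sgn I$
is $-1$ to the number of inversions. Call $I$ \emph{paired} if it splits none of the pairs
$\{2k-1,2k\}$ with $2k\le m+n$, and let $\sigma_{m,n}$ be the number of paired shuffles. The next
lemma is the usual domino involution; compare White~\cite{White} and Stanley~\cite{Stanley}.

\begin{lem}\label{lem:shuffle}
  We have $\sum_I\sgn I=\sigma_{m,n}$.
\end{lem}

\begin{proof}
  On the shuffles which are not paired, exchanging the two elements of the first split pair is a
  sign-reversing involution. A paired shuffle has sign $+1$, since its inversions $(j,i)$ are
  matched by replacing $j$ with its partner.
\end{proof}

Explicitly, $\sigma_{m,n}=0$ if $m$ and $n$ are both odd, and
$\sigma_{m,n}=\binom{\lfloor(m+n)/2\rfloor}{\lfloor m/2\rfloor}$ otherwise. Theorem~\ref{thm:comb},
applied to the standard simplices, shows that $\sigma_{m,n}$ is the signature of the staircase
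triangulation of $\Delta_m\times\Delta_n$. The latter is the definition used in~\cite{JW}.

\section{Products of Lattice Triangulations}\label{sec:comb}

List the vertices $v_0,\dots,v_m$ of a facet $F$ of $P^\lambda$ by color, and put
\[
  \det F\;=\;\det(v_1-v_0,\,v_2-v_1,\,\dots,\,v_m-v_{m-1})\;,
\]
so that $|\det F|=\nu(F)$. Neighboring facets differ in two vertices of the same color, on opposite
sides of the common ridge. Hence their determinants have opposite signs. Let $\chi(d)$ be the sign
of $d$ for odd integers $d$, and zero for even ones. Then $\chi$ is multiplicative, and
\begin{equation}\label{eq:signature}
  \sigma(P^\lambda)\;=\;\Bigl|\,\sum_F\chi(\det F)\,\Bigr|\;.
\end{equation}

A vertex ordering is \emph{color consecutive} if the coloring is weakly increasing along it. Take
facets $F=\{v_0,\dots,v_m\}$ of $P^\lambda$ and $G=\{w_0,\dots,w_n\}$ of $Q^\mu$, and a
shuffle~$I$. Let $T(F,G,I)$ consist of the points $(v_i,w_j)$ with $(i,j)$ on the staircase of~$I$.
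For any color consecutive orderings, the \emph{simplicial product} $P^\lambda\simpp Q^\mu$ is the
complex with the facets $T(F,G,I)$. We color its vertices by $c(v,w)=c(v)+c(w)$.

\begin{thm}[Combinatorial Product Theorem]\label{thm:comb}
  For sufficiently small $\epsilon>0$ the function \eqref{eq:omega} induces
  $P^\lambda\simpp Q^\mu$. This is an rdf-triangulation of $P\times Q$, and
  \[
    \sigma(P^\lambda\simpp Q^\mu)\;=\;\sigma_{m,n}\;\sigma(P^\lambda)\;\sigma(Q^\mu)\;.
  \]
\end{thm}

\begin{proof}
  The colors along a staircase are $0,1,\dots,m+n$, and every lattice point of $P\times Q$ lies in
  some $T(F,G,I)$. So the complex is foldable and dense. The consecutive differences of the
  vertices of $T(F,G,I)$ are the vectors $(v_i-v_{i-1},0)$ and $(0,w_j-w_{j-1})$, shuffled according
  to~$I$. Sorting them gives a block diagonal matrix, whence
  \begin{equation}\label{eq:det}
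    \det T(F,G,I)\;=\;\sgn I\cdot\det F\cdot\det G\;.
  \end{equation}

  For $\epsilon=0$ the function $\omega$ induces the subdivision into the cells $F\times G$. A
  lifted lattice point strictly above or below a hyperplane spanned by others stays so under small
  perturbations. So for small $\epsilon>0$ each maximal cell $C$ induced by $\omega$ lies in some
  $F\times G$. For $i<i'$ and $j<j'$ the segment from $(v_i,w_j)$ to $(v_{i'},w_{j'})$ has the same
  midpoint as the segment from $(v_i,w_{j'})$ to $(v_{i'},w_j)$. The lift of the first passes below
  the lift of the second, because
  \[
    \omega(v_i,w_j)+\omega(v_{i'},w_{j'})-\omega(v_i,w_{j'})-\omega(v_{i'},w_j)
    \;=\;-2\epsilon\,(i'-i)(j'-j)\;<\;0\;.
  \]
  Thus $C$ does not contain both $(v_i,w_{j'})$ and $(v_{i'},w_j)$. The index pairs of its vertices
  therefore form a chain. This chain has at least $m+n+1$ elements, so it is a staircase.
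  By~\eqref{eq:det} the volumes of all $T(F,G,I)$ in $F\times G$ add up to
  $\binom{m+n}{m}\nu(F)\nu(G)=\nu(F\times G)$, so all of them occur as cells.

  Finally, \eqref{eq:det} gives
  \[
    \sum_{F,G,I}\chi\bigl(\det T(F,G,I)\bigr)
    \;=\;\sum_I\sgn I\,\cdot\,\sum_F\chi(\det F)\,\cdot\,\sum_G\chi(\det G)\;,
  \]
  and the formula follows from \eqref{eq:signature} and Lemma~\ref{lem:shuffle}.
\end{proof}

\section{Real Roots of Wronski Systems on Products}\label{sec:alg}

\subsection{Wronski Systems}

Fix $s\in(0,1]$. For a vector $x$ indexed by $P\cap\ZZ^m$ let
\[
  f_i(x)\;=\;\sum_{c(v)=i}s^{\lambda(v)}x_v\qquad(0\le i\le m)\;.
\]
Substituting $x_v=t^v$ gives the \emph{coefficient polynomials} $f_i(t)$. By the theorem of
Kushnirenko and Bernstein~\cite{Kushnirenko,Bernstein}, any $m$ Laurent polynomials with exponents
in $P$ have at most $\nu(P)$ isolated common zeros in $(\CC^\times)^m$. A \emph{Wronski system}
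consists of $m$ real linear combinations of the $f_i(t)$ with exactly $\nu(P)$ distinct common
zeros in $(\CC^\times)^m$.

The toric variety $X_P$ is the closure of the set of points $[t^v\mid v\in P\cap\ZZ^m]$, for
$t\in(\CC^\times)^m$, in projective space. Its real part is $Y_P$, and $Y_P^+$ is the preimage of
$Y_P$ in the unit sphere. We say that $P^\lambda$ \emph{misses the center} at $s$ if
$f_0,\dots,f_m$ have no common zero on~$Y_P$. In~\cite{JW} this is tested on the vectors
$x=(t^v)$ with $t\in\RR^m$ instead; our proof applies to both versions. The triangulation is
\emph{nice} for $s_0$ if it misses the center at all $s\in(0,s_0]$ and the smooth part of $Y_P^+$
is orientable.

\subsection{Products of Binary Forms}

We collect the $f_i$ in a binary form of degree~$m$,
\[
  \Phi_P(x)\;=\;\sum_{i=0}^m s^{\epsilon i^2}f_i(x)\,z_0^{m-i}z_1^{i}
  \;=\;\sum_v s^{\lambda(v)+\epsilon c(v)^2}\,x_v\,z_0^{m-c(v)}z_1^{c(v)}\;,
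\]
and we define $\Phi_Q$ and $\Phi_{P\times Q}$ from $\mu$ and $\omega$ in the same way.
Definition~\eqref{eq:omega} says that
\[
  \omega(v,w)+\epsilon\bigl(c(v)+c(w)\bigr)^2
  \;=\;\bigl(\lambda(v)+\epsilon c(v)^2\bigr)+\bigl(\mu(w)+\epsilon c(w)^2\bigr)\;.
\]
Hence, for $x\otimes y=(x_vy_w)$,
\begin{equation}\label{eq:key}
  \Phi_{P\times Q}(x\otimes y)\;=\;\Phi_P(x)\cdot\Phi_Q(y)\;.
\end{equation}
In particular $\Phi_{P\times Q}(t,t')=\Phi_P(t)\,\Phi_Q(t')$, since $(t,t')^{(v,w)}=t^v{t'}^w$.

\begin{thm}[Algebraic Product Theorem]\label{thm:alg}
  Let $\omega$ be as in Theorem~\ref{thm:comb}, and let $s\in(0,1]$. If $P^\lambda$ and $Q^\mu$ miss
  the center at $s$, then so does $(P\times Q)^\omega$. If all Wronski systems of $P^\lambda$ and
  of $Q^\mu$ at $s$ have at least $r_P$ and $r_Q$ real solutions, respectively, then all Wronski
  systems of $(P\times Q)^\omega$ at $s$ have at least $\sigma_{m,n}\,r_P\,r_Q$ real solutions.
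\end{thm}

\begin{proof}
  The Segre embedding $([x],[y])\mapsto[x\otimes y]$ identifies $X_P\times X_Q$ with
  $X_{P\times Q}$, and $Y_P\times Y_Q$ with $Y_{P\times Q}$. A product of non-zero forms is
  non-zero, so the first claim follows from~\eqref{eq:key}.

  For the second claim we may assume $m,n\ge1$. For a non-zero form $g$ of degree $m$ let
  \[
    Z_P(g)\;=\;\{\,t\in(\CC^\times)^m\mid\Phi_P(t)\in\CC g\,\}\;.
  \]
  This is the zero set of $m$ linear combinations of the $f_i(t)$, which can be chosen real if $g$
  is real. Now take a Wronski system of the product. Its $m+n$ equations are linearly independent,
  since it has isolated solutions. So its solution set is $Z_{P\times Q}(h)$ for a real form
  $h\ne0$ of degree $m+n$.

  Split $h=\ell_1\cdots\ell_{m+n}$ into complex linear forms. We arrange that each
  $\ell_{2k-1}\ell_{2k}$ is real, and that $\ell_{m+n}$ is real if $m+n$ is odd. For a shuffle $I$
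  put $g_I=\prod_{k\in I}\ell_k$. Neither $\Phi_P$ nor $\Phi_Q$ vanishes on its torus, for otherwise
  $Z_{P\times Q}(h)$ would be infinite by~\eqref{eq:key}. Unique factorization and \eqref{eq:key}
  now give
  \[
    Z_{P\times Q}(h)\;=\;\bigcup_I\;Z_P(g_I)\times Z_Q(h/g_I)\;.
  \]
  The left hand side has $\nu(P\times Q)=\binom{m+n}{m}\nu(P)\nu(Q)$ points. Each of the
  $\binom{m+n}{m}$ products on the right is finite, so it has at most $\nu(P)\nu(Q)$ points by
  Kushnirenko's bound. Therefore the union is disjoint, and $|Z_P(g_I)|=\nu(P)$ and
  $|Z_Q(h/g_I)|=\nu(Q)$ for all~$I$.

  If $I$ is paired, then $g_I$ and $h/g_I$ are real, so these two sets are the solution sets of
  Wronski systems of the factors. Thus each of the $\sigma_{m,n}$ paired shuffles contributes at
  least $r_P\,r_Q$ real solutions.
\end{proof}

\subsection{Nice Factors}

Say that $P^\lambda$ \emph{satisfies the signature bound} at $s$ if all its Wronski systems at $s$
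have at least $\sigma(P^\lambda)$ real solutions. Theorems~\ref{thm:comb} and~\ref{thm:alg} have
the following immediate consequence.

\begin{cor}\label{cor:nice}
  Let $P^\lambda$ and $Q^\mu$ be nice for $s_0$, and let $s\in(0,s_0]$. Then
  $(P\times Q)^\omega=P^\lambda\simpp Q^\mu$ misses the center at $s$. If the factors satisfy the
  signature bound at $s$, then every Wronski system of the product at $s$ has at least
  \[
    \sigma\bigl((P\times Q)^\omega\bigr)\;=\;\sigma_{m,n}\;\sigma(P^\lambda)\;\sigma(Q^\mu)
  \]
  real solutions.
\end{cor}

The condition on the factors is supplied by the theorem of Soprunova and Sottile. In the form
of~\cite[Theorem~7.13]{Sottile} it reads: \emph{a unimodular rdf-triangulation with an integral
lifting function which is nice for $s_0$ satisfies the signature bound at all $s\in(0,s_0]$}. In
\cite[Theorem~3.5]{SS06}, \cite[Theorem~5.1]{JW} and~\cite{CJM} the bound is stated without
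unimodularity. If the version in~\cite{JW} is granted, the condition in Corollary~\ref{cor:nice}
is automatic. Example~\ref{exmp:even} shows, however, that the condition cannot be dropped.

\section{Orientability and Even Facets}\label{sec:examples}

\subsection{Orientability}

It remains to decide when the product is itself nice.

\begin{prop}\label{prop:orient}
  The product of two triangulations which are nice for $s_0$ is nice for $s_0$, with the lifting
  function $\omega$, if and only if the smooth part of $Y_P^+\times Y_Q^+$ has an orientation
  invariant under $(x,y)\mapsto(-x,-y)$. This holds if the factors can be oriented so that their
  antipodal maps both preserve or both reverse the orientation.
\end{prop}

\begin{proof}
  The center is missed by Theorem~\ref{thm:alg}. Unit vectors satisfy $x\otimes y=x'\otimes y'$
  precisely if $(x',y')=\pm(x,y)$. So $Y_{P\times Q}^+$ is the quotient of $Y_P^+\times Y_Q^+$ by
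  this free involution.
\end{proof}

\begin{exmp}
  The simplices $\Delta_2$ and $\Delta_1$ are nice, and $Y_{\Delta_2\times\Delta_1}^+$ is the
  quotient of the connected manifold $\Sph^2\times\Sph^1$ by an orientation reversing involution.
  So no lifting function makes the product nice, contrary to
  \cite[Corollary~5.6 and Theorem~5.10]{JW}. This non-orientability is also a special case of the
  criterion for order polytopes in~\cite[Section~3]{SS13}.
\end{exmp}

\subsection{Even Facets}

We construct a nice triangulation with signature $8$ and a Wronski system without real solutions.

\begin{exmp}\label{exmp:even}
  Let $D\subset\RR^4$ be the convex hull of
  \begin{align*}
    a_1&=(0,0,1,1), & a_2&=(0,0,-1,0), & a_3&=(1,0,1,2), & a_4&=(1,0,0,-2),\\
    b_1&=(1,1,-1,0), & b_2&=(1,1,1,-1), & b_3&=(0,1,0,-2), & b_4&=(0,1,-1,2).
  \end{align*}
  A word $u\in\{a,b\}^4$ selects one point from each column. Table~\ref{tab:facets} lists an affine
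  function $\delta_u$ which vanishes on the selected points and is positive on the other four, as
  well as on $o=\frac14(2,2,1,1)$. Hence $D$ is a combinatorial cross polytope with $o$ in its
  interior. It projects onto the unit square, with a primitive segment over each corner. So its
  only lattice points are its vertices.

  \begin{table}[htbp]\centering
    \caption{The functions $\delta_u$, constant term first, and the normalized volumes of the
      corresponding facets of $P^\lambda$.\label{tab:facets}}
    \begin{tabular}{@{}llr@{\qquad\quad}llr@{}}\toprule
      $u$ & $\delta_u$ & $\nu$ & $u$ & $\delta_u$ & $\nu$\\ \midrule
      $aaaa$ & $(0;0,1,0,0)$    & $14$ & $aaab$ & $(1;2,4,1,-2)$    & $15$\\
      $aabb$ & $(0;1,0,0,0)$    & $18$ & $aaba$ & $(-1;5,5,-1,2)$   & $17$\\
      $bbaa$ & $(1;-1,0,0,0)$   & $18$ & $abaa$ & $(3;-1,3,-4,1)$   & $13$\\
      $bbbb$ & $(1;0,-1,0,0)$   & $14$ & $baaa$ & $(4;-6,6,4,-1)$   & $19$\\
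      $abab$ & $(3;1,-3,-2,-1)$ & $10$ & $bbba$ & $(7;-3,-3,1,2)$   & $19$\\
      $baba$ & $(2;0,0,2,1)$    & $22$ & $bbab$ & $(9;-4,-6,-1,-2)$ & $13$\\
      $abba$ & $(1;1,1,-2,1)$   & $14$ & $babb$ & $(4;2,-2,4,1)$    & $21$\\
      $baab$ & $(2;-2,2,2,-1)$  & $18$ & $abbb$ & $(5;5,-7,-4,-1)$  & $11$\\ \bottomrule
    \end{tabular}
  \end{table}

  Let $P\subset\RR^7$ be the convex hull of $D\times\{0\}$ and the points $d_1=e_5$, $d_2=e_6$,
  $d_3=e_7$, $d_4=(2,2,1,1,-1,-1,-1)$. The $d_j$ span a tetrahedron with barycenter $(o,0)$, and
  $P$ is the free sum of $D$ and this tetrahedron. Its facets are the joins of a facet of $D$ with
  three of the~$d_j$. By the last three coordinates, a lattice point of $P$ either is some $d_j$ or
  lies in $D\times\{0\}$.

  Lift the vertices of $D$ to height $1$ and the $d_j$ to height~$0$. The facets of $P^\lambda$ are
  then the joins of a facet of $D$ with all four~$d_j$. This is an rdf-triangulation with the color
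  classes $\{a_i,b_i\}$ and $\{d_j\}$. The volume of a facet is four times that of the
  corresponding pyramid with apex $o$ in~$D$. By the table $\nu(P)=256$, and the odd facets are
  those with an odd number of letters~$b$. Neighbors differ in one letter, so
  $\sigma(P^\lambda)=8$.

  The triangulation is nice for $s_0=1$. Indeed, the support of a point of $X_P$ is the set of
  lattice points in a face of~$P$. Such a set contains some color exactly once, so the center is
  always missed. Each primitive facet normal of $P$ extends the linear part of some $\delta_u$,
  whose four entries have an odd sum. Hence no odd number of these normals adds up to zero
  modulo~$2$, and this implies orientability~\cite[Lemma~2.3 and Theorem~2.4]{SS13}. A unimodular
  affine map moves $P$ into the non-negative orthant with a vertex at the origin, so the
  conventions of~\cite{JW} are met as well.

  Now consider the system
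  \[
    t^{a_i}+t^{b_i}=0\quad(1\le i\le4)\;,\qquad t^{d_1}=t^{d_2}=t^{d_3}=-t^{d_4}\;.
  \]
  Its last three equations say that $t_5=t_6=t_7$ and $t_5^4=-t_1^2t_2^2t_3t_4$. So there are
  $4\,|\det(b_i-a_i)|=256$ solutions in $(\CC^\times)^7$, and this is a Wronski system. For a real
  solution the equations for $i=1$ and $i=3$ force $t_1t_2t_4<0$ and $t_1t_2t_3<0$. Then
  $t_3t_4>0$ and $t_5^4<0$, which is absurd. Multiplying the monomials by positive weights changes
  neither conclusion, so no other lifting function helps.
\end{exmp}

The variety $X_P$ in this example is not normal, but the degree computation behind the signature
bound fails for smooth varieties too. For the $4$-cube the real toric variety $(\RR\PP^1)^4$ is
orientable while $\RR\PP^4$ is not, so the degree vanishes~\cite[Section~1]{SS06}. Yet the nice
triangulation in~\cite[Example~6.5]{JW}, which has one even facet, has signature~$2$.

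\begin{prob}
  Does this triangulation of the $4$-cube satisfy the signature bound?
\end{prob}

\end{document}
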